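\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ARI}{\mathsf{ARI}}
\newcommand{\GARI}{\mathsf{GARI}}
\newcommand{\GRT}{\mathsf{GRT}}
\newcommand{\ASTR}{\mathsf{ASTR}}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\as}{\mathsf{as}}
\newcommand{\is}{\mathsf{is}}
\newcommand{\al}{\mathsf{al}}
\newcommand{\il}{\mathsf{il}}
\newcommand{\bal}{\mathsf{bal}}
\newcommand{\ari}{\mathsf{ari}}
\newcommand{\gari}{\mathsf{gari}}
\newcommand{\adari}{\mathsf{adari}}
\newcommand{\expari}{\mathsf{expari}}
\newcommand{\minus}{\mathsf{minus}}
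\newcommand{\swap}{\mathsf{swap}}
\newcommand{\ma}{\mathsf{ma}}
\newcommand{\pal}{\mathsf{pal}}
\newcommand{\dupal}{\mathsf{dupal}}
\newcommand{\Lau}{\mathsf{Lau}}
\newcommand{\ser}{\mathsf{ser}}
\newcommand{\rat}{\mathsf{rat}}
\newcommand{\pol}{\mathsf{pol}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textsf{Step #1:}}\ }

\title{Groups of associators in mould theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moulds, associators, double shuffle relations}
\subjclass[2020]{Primary~16T05, Secondary~11M32}

\begin{document}

\begin{abstract}
Furusho, Hirose and Komiyama embedded their set $\GARI(\F)_{\as+\bal}$ of
mould-theoretic associators into \'Ecalle's double shuffle set
$\GARI(\F)_{\as\ast\is}$. We show that \'Ecalle's mould $\pal$ turns its
defining equation into one which is homogeneous in the length. We deduce,
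for every divisible family $\F$, that its even part is a group, that the whole
set is a union of torsors, and that its linear variant is a Lie algebra.
We then study the reverse inclusion. It holds through length $6$ for Laurent
series, and it fails in length $8$ for a suitable family.
In arbitrary length it remains open for power series.
\end{abstract}

\maketitle
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}
Drinfeld's associator relations \cite{Dr} imply the double shuffle relations
\cite{F11}, which were studied by Racinet \cite{R} and, in terms of moulds, by
\'Ecalle \cite{Ec}. Furusho, Hirose and Komiyama \cite{FHK} extended this
implication to moulds with values in any divisible family $\F$ of functions,
so that poles are allowed. They defined balanced moulds and proved the inclusion
\begin{equation}\label{eq:incl}
\minus:\GARI(\F)_{\as+\bal}\hookrightarrow\GARI(\F)_{\as\ast\is}.
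\end{equation}
This is an inclusion of sets. The existence of a group, torsor or Lie algebra
structure on balanced moulds is left open in \cite[\S2.3]{FHK}, and the linear
version of \eqref{eq:incl} is stated as an expectation in \cite[\S2.5]{FHK}.

One would most like \eqref{eq:incl} to be onto. For power series this is the
conjecture that the double shuffle relations imply the associator relations.
The recent proofs of the Deligne--Drinfeld conjecture \cite{O,W,Hi} determine
the associator side only. The conjecture has been checked in low weights
\cite{NW}. For all weights at once we know of it only in depth at most $3$,
where it follows from \cite{G}. The double shuffle relations are also known to
be an abelianized form of the pentagon equation (\cite{Re}; see also
\cite{AHNRS,Ma}).

We prove the following.
\begin{itemize}
\item Multiplication by $\minus(\pal)$ turns the equation of balanced moulds into
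a pentagon equation which is homogeneous in the length
(Theorem \ref{thm:transport}). Symmetrality follows from this equation.
\item For every divisible $\F$, the set $\GARI(\F)_{\underline{\as+\bal}}$ is a
group. It acts freely on $\GARI(\F)_{\as+\bal}$, and the orbits are classified
by the odd part of the length $1$ component. The map \eqref{eq:incl} respects
these structures (Theorem \ref{thm:group}). For $\F_\Lau$ we list all orbits
(Corollary \ref{cor:orbits}).
\item Its Lie algebra is $\ARI(\F)_{\underline{\al+\bal}}$, which embeds into
$\ARI(\F)_{\underline{\al\ast\il}}$ (Theorem \ref{thm:Lie}).
\item For $\F_\Lau$ the map \eqref{eq:incl} is onto through length $6$
(Theorem \ref{thm:converse}). So the double shuffle relations imply the pentagon
equation through depth $6$, in every weight. Through any fixed depth $r$, the
pentagon equation imposes only $O(w^{r-3})$ further linear conditions in
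weight $w$ (Theorem \ref{thm:asymptotic}).
\item For a suitable divisible family, \eqref{eq:incl} is not onto
(Theorem \ref{thm:counter}).
\end{itemize}
Thus equality in \eqref{eq:incl} is false in the generality of \cite{FHK}.
We do not prove or disprove it for $\F_\ser$ or $\F_\Lau$.

Several ideas are borrowed. Theorem \ref{thm:transport} is modelled on
\'Ecalle's use of $\pal$ for the double shuffle relations \cite{Ec,SS}.
The Bernoulli elements of \S\ref{subsec:tau} come from the theory of the elliptic
KZB connection \cite{CEE,En,Ha}, and their relation with $\pal$ was found by
Schneps \cite{S20}. The twisting argument of \S\ref{subsec:add} adapts that of
\cite{Dr}. The passage from braids to cyclic words in \S\ref{subsec:cyclic} is
a variant of the one in \cite{Dr,AT}.

\section{Preparation on balanced moulds}
In \S\ref{subsec:review} we list the results that we quote.
In \S\ref{subsec:U} we introduce an algebra $\U$ in which moulds can be evaluated,
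and in \S\ref{subsec:subst} we write down the homogeneous pentagon equation.

\subsection{Review on balanced moulds}\label{subsec:review}
Our notation is that of \cite{FHK}, and $M_r$ is the length $r$ component of a
mould $M$. Throughout, $\F$ is a divisible family containing $\F_\pol$ in which
nonzero linear forms are not zero divisors. (In two or more variables this last
condition is part of divisibility.) We call $\F$ \emph{polar} if these forms are
invertible. Inverting them embeds any $\F$ into a polar family, where all our
equations can be tested.

\smallskip
(P1) \emph{Unique prolongation} \cite[\S1.4]{FHK}. Consider an identity which is
polynomial in the values of some moulds at linearly independent arguments, with
rational functions as coefficients. If it holds for all polynomial-valued
moulds, then it holds formally.

\smallskip
(P2) (\cite{Ec,SS}, \cite[\S1.6, Appendices A and B]{FHK}.)
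The set $\GARI(\F)$ is a group under $M\circ N:=\gari(M,N)$, and $\minus$ is an
automorphism of it. Its Lie algebra is $\ARI(\F)$, with adjoint action $\adari$.
The exponential $\expari$ is bijective and maps the alternal moulds onto the
subgroup of symmetral moulds. If $N-1$ begins in length $r$, then
$M\circ N=M+N_r$ in lengths $\le r$. Under $\ma$ the product corresponds to
$\phi\circ\psi:=\phi(f_0,\psi f_1\psi^{-1})\psi$, whose exponential we write
$\exp^\circ$.

\smallskip
(P3) \cite[\S\S2.3--2.4]{FHK}. By a \emph{pair} we mean $(M,\phi)$ with
$M\in\GARI(\F)$ and $\phi$ a commutator group-like series over $\Q$. Put
\[
D(M,\phi)=(M^{01,2,3}\diamond M^{0,1,23})^{-1}\diamond M^{0,1,2}\diamond
M^{0,12,3}\diamond\phi^{1,2,3}\in\mathcal P_4(\F),
\]
and call the pair \emph{balanced} if $D(M,\phi)=1$. The set
$\GARI(\F)_{\as+\bal}$ consists of the symmetral $M$ which occur in a balanced
pair, and then $\phi\in\ASTR$. Likewise $\ARI(\F)_{\underline{\al+\bal}}$ consists
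of the alternal $B$ with $B_1$ even such that
\[
L(B,\beta)=B^{01,2,3}+B^{0,1,23}-B^{0,1,2}-B^{0,12,3}-\beta^{1,2,3}
\]
vanishes for some commutator Lie series $\beta$ over $\Q$. An underline always
means that the length $1$ component is even.

\smallskip
(P4) \cite[\S2.5]{FHK}. The inclusion \eqref{eq:incl} holds. Recall that
$M\in\GARI(\F)_{\as\ast\is}$ means that $M$ is symmetral and $C\times\swap(M)$ is
symmetril for a constant mould $C$. The constant moulds $(\lambda^r/r!)_r$ are
symmetril, so we normalize $C_1=0$. Then $C_r$ is determined recursively, as a
polynomial in the values of $M_1,\dots,M_r$. The linear analogue of this set is
$\ARI(\F)_{\al\ast\il}$.

\smallskip
(P5) (\cite[\S5]{Dr} and \cite{F10}, in the conventions of \cite{FHK}.)
Let $c(\phi)$ be the coefficient of $f_0f_1$ in $\phi$. Then
$\GRT_1=\{\phi\in\ASTR\mid c(\phi)=0\}$ is a group under $\circ$. Its Lie algebra
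$\grt_1$ consists of the Lie series without terms of degree $\le2$ which satisfy
the linear pentagon equation. For each $c\in\Q$, the $\phi\in\ASTR$ with
$c(\phi)=c$ form a nonempty right torsor under $\GRT_1$. Every $\psi\in\GRT_1$
satisfies
\begin{equation}\label{eq:cabling}
\psi(t_{12},t_{23})\,t_{23}\,\psi(t_{12},t_{23})^{-1}
+\psi(t_{12},t_{13})\,t_{13}\,\psi(t_{12},t_{13})^{-1}=t_{23}+t_{13}.
\end{equation}

\subsection{The algebra $\U$}\label{subsec:U}
Let $\F$ be polar and let $V$ be a finite-dimensional $\Q$-vector space. Consider
the $F_\F(V)$-algebra with generators $t_{ij}[u]=t_{ji}[-u]$, where $u\in V$ and
$\{i,j,k\}=\{1,2,3\}$, and with relations
\begin{equation}\label{eq:R}
[t_{ij}[u],t_{ik}[v]]+[t_{ij}[u+v],t_{jk}[v]]=0.
\end{equation}
We call $u$ the \emph{momentum} of the letter $t_{ij}[u]$. With $t[u]=t_{12}[u]$,
$a[u]=t_{13}[u]$ and $b[u]=t_{23}[u]$, the relations are equivalent to
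\begin{equation}\label{eq:R'}
[t[v],a[u]]=[a[u+v],b[-v]],\qquad [t[v],b[u]]=[b[u-v],a[v]].
\end{equation}
So the $t[v]$ act by derivations on the free algebra on the $a[u]$ and $b[u]$, and
our algebra is the smash product of two free algebras. It has a basis of
\emph{normal words}, namely a word in $a,b$ followed by a word in $t$. The opposite
order gives a basis as well.

Each use of \eqref{eq:R'} changes the momenta of a word by a unimodular
substitution. Hence linear dependence of the momenta is preserved, and a given
normal word occurs in the normal form of only finitely many words.

\begin{defn}
Let $\widetilde\U_V$ be the algebra of all formal sums of normal words. Let $\U_V$
be its quotient by the words with linearly dependent momenta.
\end{defn}

Give $t_{ij}[u]$ the \emph{weight} $(p_1,p_2,p_3)$ with $p_i=u$, $p_j=-u$, $p_k=0$.
We adjoin commuting elements $X_1,X_2,X_3$ with $[m,X_i]=p_im$ for each word $m$ of
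weight $(p_1,p_2,p_3)$. Then $X_1+X_2+X_3$ is central. Put
\[
t_{ij}=\sum_{u}t_{ij}[u],\qquad T_i=t_{ij}+t_{ik},\qquad T_i[u]=t_{ij}[u]+t_{ik}[u].
\]
The relations \eqref{eq:R} are the weight components of
$[t_{ij},t_{ik}+t_{jk}]=0$. In weight $(p_1,p_2,p_3)$, the brackets
$[t_{12},t_{13}]$, $[t_{13},t_{23}]$ and $[t_{23},t_{12}]$ have the same component
$\Omega=[a[p_1],b[p_2]]$. We use three properties.
\begin{enumerate}
\item[(U1)] The element $t_{jk}$ commutes with $X_i$ and with every $T_i[u]$.
\item[(U2)] The group $S_3$ acts by permuting indices. There is also an
automorphism $\varepsilon$ with $t_{ij}[u]\mapsto t_{ij}[-u]$ and $X_i\mapsto-X_i$.
\item[(U3)] An element of $\U_V$ which commutes with $X_i$ is a series in the
$t_{jk}[u]$. An element which commutes with two of the $X_i$ is a scalar.
\end{enumerate}
For (U3) it suffices to take $i=3$ and to note that a nonzero normal word
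containing $a$ or $b$ has $p_3\neq0$.

All elements of $\U_V$ formed below are natural in $V$: the coefficient of a
normal word with momenta $u_1,\dots,u_r$ is $E(u_1,\dots,u_r)$, where $E\in\F_r$
does not depend on $V$. So we write $\U$. An identity holds in lengths $<r$ if
and only if it holds for all $V$ of dimension $<r$.

\subsection{Substitution and flat pairs}\label{subsec:subst}
Let $X$ be a sum of some of the $X_i$. For $y\in\U$ let $y[u]$ be the component with
$[y[u],X]=u\,y[u]$, and assume $y[0]=0$. The weight of a word lies in the span of
its momenta. Hence $y[u_1]\cdots y[u_r]=0$ unless $u_1,\dots,u_r$ are linearly
independent. So for any mould $M$ we can put
\[
M(X,y)=\sum_{r\ge0}\ \sum_{u_1,\dots,u_r}M(u_1,\dots,u_r)\,y[u_1]\cdots y[u_r].
\]
The map $M\mapsto M(X,y)$ is multiplicative. If $M=\ma(\varphi)$ is polynomial, then
$M(X,y)=\varphi(X,y)$, because $\ma$ sends
$[\cdots[f_1,f_0],\dots,f_0]$ to a power of $u_1$. The definition of $\gari$ reads
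\begin{equation}\label{eq:gari}
(M\circ N)(X,y)=M(X,nyn^{-1})\,n,\qquad n=N(X,y).
\end{equation}
For disjoint $I,J\subset\{1,2,3\}$ put
$M^{I,J}=M(\sum_{i\in I}X_i,\sum_{i\in I,j\in J}t_{ij})$. Note that
$M^{J,I}=\minus(M)^{I,J}=\varepsilon(M^{I,J})$.

\begin{defn}
A pair $(N,\phi)$ is \emph{flat} if
\[
\overline D(N,\phi):=(N^{2,3}N^{1,23})^{-1}N^{1,2}N^{12,3}\phi(t_{12},t_{23})
\]
equals $1$. For $A\in\ARI(\F)$ put $dA=A^{2,3}+A^{1,23}-A^{1,2}-A^{12,3}$. We call
$dA$ \emph{constant} if $dA=\beta(t_{12},t_{23})$ for a commutator Lie series
$\beta$ over $\Q$.
\end{defn}

\section{The mould $\pal$ and the pentagon equation}
In this section $\F$ is polar. In \S\ref{subsec:tau} we realize $\mathfrak t_4$ in
$\U$. In \S\ref{subsec:transport} we use this to compare balanced pairs with flat
pairs, and in \S\ref{subsec:two} we examine length $2$.

\subsection{Bernoulli elements}\label{subsec:tau}
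Let $s/(e^s-1)=\sum_rB_rs^r/r!=1+s\,k(s)$, so that $k(s)+k(-s)=-1$. \'Ecalle's
mould $\pal\in\GARI(\F)$ is defined by
$(u_1+\dots+u_r)\,\pal=\pal\times\dupal$, where $\dupal(\emptyset)=0$ and
\[
\dupal(u_1,\dots,u_r)=\frac{B_r}{r!\,u_1\cdots u_r}
\sum_{j=0}^{r-1}(-1)^j\binom{r-1}{j}u_{j+1}.
\]
We put $\Pi=\minus(\pal)$, so that $\Pi_1=1/(2u)$. For $X,y$ as in
\S\ref{subsec:subst}, put
\[
Y=\sum_uu^{-1}y[u],\qquad
\tau(X,y)=\frac{\ad Y}{e^{\ad Y}-1}X=X+k(\ad Y)y.
\]
We have $k(\ad Y)y=\minus(\dupal)(X,y)$. So the definition of $\pal$ says that
\begin{equation}\label{eq:diag}
\tau(X,y)=\Pi(X,y)^{-1}X\,\Pi(X,y).
\end{equation}
Put $\tau_i=\tau(X_i,T_i)$ and $Y_i=\sum_uu^{-1}T_i[u]$.

\begin{lem}\label{lem:tau}
The assignment $t_{0i}\mapsto\tau_i$, $t_{ij}\mapsto t_{ij}$ respects the relations
of $\mathfrak t_4$. Moreover $\tau_1+\tau_2+t_{12}=\tau(X_1+X_2,T_3)$.
\end{lem}

\begin{proof}
We have $Y_1+Y_2+Y_3=0$, $[Y_i,t_{jk}]=0$, $[Y_i,X_i]=T_i$ and
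$[Y_i,X_j]=-t_{ij}$. The $Y_i$ commute, because the component of $[Y_1,Y_2]$ of
weight $(p_1,p_2,p_3)$ is
\[
\Bigl(\frac1{p_1p_2}+\frac1{p_2p_3}+\frac1{p_3p_1}\Bigr)\Omega=0.
\]
Hence $f(\ad Y_i)t_{ij}=f(-\ad Y_j)t_{ij}$ for every power series $f$. It follows
that $\sum_i\tau_i+\sum_{i<j}t_{ij}=\sum_iX_i$. Therefore
\[
\tau_1+\tau_2+t_{12}=X_1+X_2+k(-\ad Y_3)T_3=\tau(X_1+X_2,T_3).
\]
By (U1), $t_{12}$ commutes with this element and with $\tau_3$. Up to the action of
$S_3$, it remains to show that $\zeta=[\tau_1,\tau_2+t_{12}]$ vanishes.

We have $e^{\ad Y_1}\tau_1=\tau_1+T_1$ and
\[
(e^{\ad Y_1}-1)\tau_2
=-\frac{e^{\ad Y_1}-1}{\ad Y_1}\cdot\frac{-\ad Y_1}{e^{-\ad Y_1}-1}\,t_{12}
=-e^{\ad Y_1}t_{12}.
\]
Hence $e^{\ad Y_1}\zeta=[\tau_1+t_{12}+t_{13},\tau_2]=\zeta$, by the relations
already proved. So $[Y_1,\zeta]=0$.

Now $\tau_2+t_{12}$ is a Lie series in $X_2$ and the $t_{ij}[u]$, and $\tau_1-X_1$ is
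a Lie series in the $t_{1j}[u]$. By \eqref{eq:R}, $\zeta$ is a series in the
$t_{1j}[u]$. Write the coefficient of $t_{1j_1}[u_1]\cdots t_{1j_r}[u_r]$ in $\zeta$
as $Z_{j_1\dots j_r}(u_1,\dots,u_r)/(u_1\cdots u_r)$. If $X_i$, $t_{ij}[u]$ and $u$
have degree $1$, then $\zeta$ has degree $2$. So each $Z$ is a homogeneous rational
function of degree $2$. The equation $[Y_1,\zeta]=0$ says that
\[
Z_{j_1\dots j_r}(u_1,\dots,u_r)=Z_{j_0\dots j_{r-1}}(u_0,\dots,u_{r-1}).
\]
So each $Z$ is constant, and therefore zero.
\end{proof}

\subsection{From balanced pairs to flat pairs}\label{subsec:transport}

\begin{thm}\label{thm:transport}
There is an algebra homomorphism $\rho:\mathcal P_4(\F)\to\U$ such that $P$ and
$\rho(P)$ begin in the same length, and such that for every pair
\[
\rho(D(M,\phi))=\overline D(M\circ\Pi,\phi).
\]
In particular $(M,\phi)$ is balanced if and only if $(M\circ\Pi,\phi)$ is flat. In
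that case $M$ is symmetral.
\end{thm}

\begin{proof}
\step{1}
Put $\Pi_{(i)}=\Pi(X_i,T_i)$. Taking components with respect to $X_i$, define
\[
t_{ij}\{u\}=\Pi_{(i)}^{-1}\bigl(\Pi_{(i)}t_{ij}\Pi_{(i)}^{-1}\bigr)[u]\,\Pi_{(i)}.
\]
Then $t_{ij}=\sum_{u\ne0}t_{ij}\{u\}$, and
$[t_{ij}\{u\},\tau_i]=u\,t_{ij}\{u\}$ by \eqref{eq:diag}. Every word in
$t_{ij}\{u\}$ has $u$ in the span of its momenta. So for
$P\in\mathcal P_4(\F)=\mathcal M_2(\F;[1],[2])$ we can put
\[
\rho(P)=\sum P\bigl({}^{u_1,\dots,u_r;\ v_1,\dots,v_s}_{\ 1,\dots,1\ ;\ \sigma_1,\dots,\sigma_s}\bigr)\,
t_{21}\{u_1\}\cdots t_{21}\{u_r\}\,t_{3\sigma_1}\{v_1\}\cdots t_{3\sigma_s}\{v_s\}.
\]
Since $t_{ij}\{u\}=t_{ij}[u]+(\text{longer words})$, the elements $P$ and $\rho(P)$
begin in the same length. Recall that $\mathcal P_4$ encodes the products
$w_2(t_{02},t_{12})\,w_3(t_{03},t_{13},t_{23})$. So on polynomial-valued $P$ the map
$\rho$ is the homomorphism of Lemma \ref{lem:tau}. By (P1) it is multiplicative for
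all $P$. Also $\rho(\phi^{1,2,3})=\phi(t_{12},t_{23})$.

\step{2}
By Lemma \ref{lem:tau} and \eqref{eq:diag}, conjugation by $\Pi^{12,3}$ sends
$\tau_1+\tau_2+t_{12}$ to $X_1+X_2$. It therefore sends $\tau_1$ to an element
$X_1+n$ which commutes with $X_3$. By (U3), $n$ is a series in the $t[u]$, and we can
compute it by setting all $a[u]$ and $b[u]$ to zero. The same argument applies to
$\Pi^{1,23}$, which sends $\tau_1$ to $X_1$. We obtain
\begin{equation}\label{eq:conj}
\begin{aligned}
\Pi^{12,3}\,\tau_1\,(\Pi^{12,3})^{-1}&=\tau(X_1,t_{12}),\\
\Pi^{1,23}(\tau_2+t_{12})(\Pi^{1,23})^{-1}&=\tau(X_2,t_{23}).
\end{aligned}
\end{equation}
So both $\Pi^{1,2}\Pi^{12,3}$ and $\Pi^{2,3}\Pi^{1,23}$ conjugate
$(\tau_1,\tau_2+t_{12})$ to $(X_1,X_2)$. By (U3) they are equal. Call this element
$Q$.

\step{3}
Put $N=M\circ\Pi$, and suppose first that $M=\ma(\varphi)$ is polynomial. By
\eqref{eq:gari} and \eqref{eq:diag}, $\varphi(\tau(X,y),y)=\Pi(X,y)^{-1}N(X,y)$. Also
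$\varphi^{0,12,3}=\varphi(t_{01}+t_{02}+t_{12},t_{13}+t_{23})$, because $t_{12}$
commutes with both arguments. With \eqref{eq:conj} and (U1) this gives
\begin{align*}
\rho(M^{0,12,3})&=(\Pi^{12,3})^{-1}N^{12,3},&
\rho(M^{0,1,2})&=Q^{-1}N^{1,2}\Pi^{12,3},\\
\rho(M^{0,1,23})&=(\Pi^{1,23})^{-1}N^{1,23},&
\rho(M^{01,2,3})&=Q^{-1}N^{2,3}\Pi^{1,23}.
\end{align*}
By (P1) these identities hold for every $M$. They give the formula for $\rho(D)$.

Finally, let $(N,\phi)$ be flat. Modulo the $t[u]$, the letters $a[u]$ and $b[v]$
commute, and flatness reads $N^{2,3}N^{1,3}=N^{12,3}$. This is the symmetrality of
$N$. By Step 2 it applies to $\Pi$ as well, so $M$ is symmetral by (P2).
\end{proof}

\subsection{The component of length two}\label{subsec:two}
For an odd $h\in\F_1$ and $p_1+p_2+p_3=0$, put
\[
\mathcal E(h)=h(p_1)h(p_2)+h(p_2)h(p_3)+h(p_3)h(p_1).
\]
Thus $\mathcal E(1/(2u))=0$. Let $\Alt=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\sigma$.

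\begin{lem}\label{lem:Fay}
Let $(N,\phi)$ be a pair, let $h$ be the odd part of $N_1$, and let $\overline D_2$ be
the length $2$ part of $\overline D(N,\phi)$. The component of
$\frac12(1+\varepsilon)\Alt\overline D_2$ of weight $(p_1,p_2,p_3)$ is
$(4\mathcal E(h)-6c(\phi))\Omega$. In particular a flat pair satisfies
$\mathcal E(h)=\frac32c(\phi)$.
\end{lem}

\begin{proof}
With $f_{ij}=(N_1)^{i,j}$ we have
\[
\overline D_2=-dN_2+f_{12}(f_{13}+f_{23})-f_{23}(f_{12}+f_{13})+c(\phi)[t_{12},t_{23}].
\]
The operator $\Alt$ kills $dN_2$ and multiplies $[t_{12},t_{23}]$ by $6$. Split
$f_{ij}=e_{ij}+h_{ij}$, with $e_{ij}=e_{ji}$ and $h_{ij}=-h_{ji}$. The operator
$1+\varepsilon$ kills the mixed terms. The terms quadratic in $e$ cancel under
$\Alt$. Those quadratic in $h$ give
$4([h_{12},h_{23}]+[h_{23},h_{31}]+[h_{31},h_{12}])$, whose component is
$4\mathcal E(h)\Omega$. The component of $[t_{12},t_{23}]$ is $-\Omega$.
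\end{proof}

\section{Group and Lie algebra structures}
In \S\ref{subsec:add} we show that the first nonzero component of the defect is
additive under $\circ$. The group structure (\S\ref{subsec:group}) and the Lie
algebra structure (\S\ref{subsec:Lie}) both follow from this.

\subsection{Additivity of the defect}\label{subsec:add}
Let $\F$ be polar. Call a pair \emph{$r$-flat} if $\overline D=1$ in lengths $<r$,
and then let $\overline\delta_r$ be the length $r$ part of $\overline D$. Define
\emph{$r$-balanced} pairs and $\delta_r$ in the same way from $\rho(D)$. Every pair is
$1$-flat and $1$-balanced.

\begin{lem}\label{lem:parity}
If $(g,\psi)$ is $r$-flat and $g_1$ is even, then $\minus(g)=g$ in lengths $<r$.
\end{lem}

\begin{proof}
Applying $\varepsilon$ shows that $(\minus(g),\psi)$ is $r$-flat. Suppose that
$g-\minus(g)$ begins with $A\ne0$ in a length $s<r$. Then $s\ge2$, $A$ is odd and
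$dA=0$. Put $e_k=A^{ij,k}-A^{i,k}-A^{j,k}$. Since $A^{J,I}=-A^{I,J}$, we have
$dA=-e_1-e_3$. Permuting indices gives $e_i+e_j=0$ for all $i\ne j$, so $e_3=0$. But
the coefficient of $a[u_1]b[u_2]\cdots b[u_s]$ in $e_3$ is $A(u_1,\dots,u_s)$. This
is a contradiction.
\end{proof}

\begin{prop}\label{prop:add}
Let $\psi\in\GRT_1$ and let $g_1$ be even.

{\rm(1)} Suppose that $(g,\psi)$ is $r$-flat. A pair $(N,\phi)$ is $r$-flat if and
only if $(N\circ g,\phi\circ\psi)$ is, and then
\[
\overline\delta_r(N\circ g,\phi\circ\psi)=\overline\delta_r(N,\phi)+\overline\delta_r(g,\psi).
\]

{\rm(2)} The pair $(\Pi\circ g\circ\Pi^{\circ-1},\psi)$ is $r$-balanced if and only if
$(g,\psi)$ is $r$-flat, and then its $\delta_r$ equals $\overline\delta_r(g,\psi)$.

{\rm(3)} Statement {\rm(1)} also holds for $r$-balanced pairs and $\delta_r$.
\end{prop}

\begin{proof}
(1) We work in $\U_V$ with $\dim V\le r$. There the conjugate of an element of
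positive length by $G$ depends only on the part of $G$ of length $<r$. In those
lengths $g^{i,j}=g^{j,i}$ by Lemma \ref{lem:parity}. Put
$t'_{ij}=g^{i,j}t_{ij}(g^{i,j})^{-1}$ and
\[
G_{12}=g^{1,2}g^{12,3},\qquad G_{23}=g^{2,3}g^{1,23},\qquad G_{13}=g^{1,3}g^{2,13}.
\]
By (U1), $t'_{ij}=G_{ij}t_{ij}G_{ij}^{-1}$. The flatness equation and its image under
the transposition $(12)$ give, in lengths $<r$,
\[
G_{23}=G_{12}\psi(t_{12},t_{23}),\qquad G_{13}=G_{12}\psi(t_{12},t_{13}).
\]
The element $z=t_{12}+t_{13}+t_{23}$ commutes with each $t_{ij}$. So
\eqref{eq:cabling} yields
\begin{equation}\label{eq:center}
t'_{12}+t'_{13}+t'_{23}=G_{ij}\,z\,G_{ij}^{-1}\qquad\text{for all }i<j.
\end{equation}
Hence this sum commutes with each $t'_{ij}$. Taking weight components, we see that
the elements $t'_{ij}[u]$ satisfy \eqref{eq:R}. Every word in $t'_{ij}[u]$ has $u$ in
the span of its momenta. Therefore $t_{ij}[u]\mapsto t'_{ij}[u]$ defines a
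weight-preserving endomorphism $\theta$ of $\U_V$. It is the identity modulo longer
words, so it is an automorphism.

Put $N'=N\circ g$. By \eqref{eq:center}, $\theta(T_3)=G_{12}T_3G_{12}^{-1}$. Since
$g^{1,2}$ commutes with $X_1+X_2$, formula \eqref{eq:gari} gives
\[
\theta(N^{1,2})=N'^{\,1,2}(g^{1,2})^{-1},\qquad
\theta(N^{12,3})=g^{1,2}N'^{\,12,3}G_{12}^{-1}.
\]
In the same way $\theta(N^{2,3}N^{1,23})=N'^{\,2,3}N'^{\,1,23}G_{23}^{-1}$. With all
series evaluated at $(t_{12},t_{23})$, we also have
$\theta(\phi)=G_{12}(\phi\circ\psi)\psi^{-1}G_{12}^{-1}$. Altogether
\[
\overline D(N',\phi\circ\psi)
=G_{23}^{-1}\,\theta\bigl(\overline D(N,\phi)\bigr)\,G_{23}\cdot\overline D(g,\psi),
\]
which proves (1).

(2) By Theorem \ref{thm:transport}, the first pair is $r$-balanced if and only if
$(\Pi\circ g,\psi)$ is $r$-flat. The pair $(\Pi,1)$ is flat. So by (1), if $(g,\psi)$
is $s$-flat, then so is $(\Pi\circ g,\psi)$, with the same $\overline\delta_s$.
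Induction on $s$ gives the claim.

(3) Write the second factor as $M'=\Pi\circ g\circ\Pi^{\circ-1}$, so that
$g_1=M'_1$. Then $(M\circ M')\circ\Pi=(M\circ\Pi)\circ g$, and we apply (1) and (2).
\end{proof}

\subsection{The group and its orbits}\label{subsec:group}

\begin{thm}\label{thm:group}
Let $\F$ be any divisible family.

{\rm(1)} The set $\GARI(\F)_{\underline{\as+\bal}}$ is a subgroup of $\GARI(\F)$.

{\rm(2)} It acts freely on $\GARI(\F)_{\as+\bal}$ by right multiplication. Two moulds
lie in the same orbit if and only if their length $1$ components have the same odd
part.

{\rm(3)} The map \eqref{eq:incl} and the map $M\mapsto\phi\in\ASTR$ are compatible
with these products.

{\rm(4)} If $\F$ is polar, $g\mapsto\Pi\circ g\circ\Pi^{\circ-1}$ is a bijection from
the moulds with $g_1$ even which occur in a flat pair onto
$\GARI(\F)_{\underline{\as+\bal}}$.
\end{thm}

\begin{proof}
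Since $\GARI(\F)$ is a group, we may assume that $\F$ is polar. Symmetrality is
automatic by Theorem \ref{thm:transport}. If $(M,\phi)$ is balanced, then
$\phi\in\ASTR$ by (P3), and Lemma \ref{lem:Fay} gives
\begin{equation}\label{eq:h}
\mathcal E(h)=\tfrac32c(\phi),\qquad h=\frac{M(u)-M(-u)}2+\frac1{2u}.
\end{equation}
In particular $\phi\in\GRT_1$ when $M_1$ is even.

Let $(M',\psi)$ be balanced with $M'_1$ even. By Proposition \ref{prop:add}(3), a pair
$(M,\phi)$ is balanced if and only if $(M\circ M',\phi\circ\psi)$ is. This gives the
action and the closure under products. Taking $(M,\phi)$ inverse to $(M',\psi)$ gives
the closure under inverses. The action preserves the odd part of $M_1$.

Conversely, let $(M,\phi)$ and $(M'',\phi'')$ be balanced with the same odd part. By
\eqref{eq:h} and (P5), $\phi''=\phi\circ\psi$ with $\psi\in\GRT_1$. Write
$M''=M\circ M'$, so that $M'_1$ is even. If $(M',\psi)$ is $r$-balanced, then
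$\delta_r(M',\psi)=\delta_r(M'',\phi'')-\delta_r(M,\phi)=0$. By induction
$(M',\psi)$ is balanced. This proves (1) and (2), and (3) follows with (P2).

If $(g,\psi)$ is flat, then $\psi\in\ASTR$ by Theorem \ref{thm:transport} and (P3). If
also $g_1$ is even, then $\psi\in\GRT_1$ by Lemma \ref{lem:Fay}. So (4) follows from
Proposition \ref{prop:add}(2).
\end{proof}

\begin{cor}\label{cor:orbits}
The map $M\mapsto h$ of \eqref{eq:h} identifies the orbits in
$\GARI(\F_\Lau)_{\as+\bal}$ with the odd $h\in\Q((u))$ such that
$\mathcal E(h)\in\Q$. These are $h=0$ and
\[
h=\sqrt\gamma\,\cot(\sqrt\gamma\,u/\lambda)\qquad(\lambda\in\Q^\times,\ \gamma\in\Q),
\]
where $\gamma=0$ stands for $h=\lambda/u$.
\end{cor}

\begin{proof}
The equation $\mathcal E(h)=\gamma$ reads
$h(y)(h(x+y)-h(x))=-\gamma-h(x)h(x+y)$. Expand it in $y$. We find that $h$ has at most
a simple pole, with residue $\lambda$ say, and that $\lambda h'+h^2+\gamma=0$. If
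$\lambda=0$ this forces $h=0$. Otherwise it determines $h$ recursively, and the
displayed series is the solution.

The value $h=0$ comes from the flat pair $(1,1)$. For $\lambda\ne0$ choose
$\phi\in\ASTR$ with $c(\phi)=\gamma/(6\lambda^2)$. The pair $(\ma(\phi)\circ\Pi,\phi)$
is flat, and its $h$ has residue $1/2$. Multiply the components of length $r$, and of
degree $r$, by $(2\lambda)^r$. The result is a flat pair with residue $\lambda$ and
with $\mathcal E(h)=\gamma$.
\end{proof}

\subsection{The Lie algebra}\label{subsec:Lie}
For polar $\F$, suppose that $B$ begins with $A$ in length $r$ and that $\beta$ has no
terms of degree $<r$. By Step 3 of the proof of Theorem \ref{thm:transport},
\begin{equation}\label{eq:leading}
\rho(L(B,\beta))=dA-\beta(t_{12},t_{23})\qquad\text{in lengths }\le r.
\end{equation}

\begin{lem}\label{lem:beta}
If $B_1$ is even and $L(B,\beta)=0$ in lengths $\le r$, then the components of $\beta$
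of degree $\le r$ lie in $\grt_1$.
\end{lem}

\begin{proof}
Consider the four maps $\mathcal P_4\to\mathcal P_5$ which double a strand, and the
map which adds a last strand \cite[\S1.9]{FHK}. None of them lowers the length. Apply
their alternating sum to $L(B,\beta)$. The terms in $B$ cancel for polynomial $B$,
hence for all $B$ by (P1). What remains is the linear pentagon equation for $\beta$.

If $r\ge2$, apply Lemma \ref{lem:Fay} to $(\expari(sB)\circ\Pi,\exp^\circ(s\beta))$.
Here $h=1/(2u)$ for all $s$, and the coefficient of $s$ gives $c(\beta)=0$.
\end{proof}

\begin{thm}\label{thm:Lie}
Let $\F$ be any divisible family.

{\rm(1)} The space $\ARI(\F)_{\underline{\al+\bal}}$ is a Lie algebra under $\ari$, and
$\expari$ maps it bijectively onto $\GARI(\F)_{\underline{\as+\bal}}$.

{\rm(2)} The map $\minus$ embeds it into $\ARI(\F)_{\underline{\al\ast\il}}$.

{\rm(3)} Let $\F$ be polar and let $A_1$ be even. Then $dA=\beta(t_{12},t_{23})$ if and
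only if $L(\adari(\Pi)A,\beta)=0$. So $\adari(\Pi)$ identifies the moulds with $A_1$
even and $dA$ constant with $\ARI(\F)_{\underline{\al+\bal}}$.
\end{thm}

\begin{proof}
We may assume that $\F$ is polar. Let $B_1$ be even and $\beta\in\grt_1$. The pairs
$\gamma(s)=(\expari(sB),\exp^\circ(s\beta))$, for $s\in\Q$, form a one-parameter
group. In each length $D(\gamma(s))$ is a polynomial in $s$, and
$D(\gamma(s))=1-sL(B,\beta)+O(s^2)$.

Suppose that all $\gamma(s)$ are $r$-balanced. By Proposition \ref{prop:add}(3),
$\delta_r(\gamma(s))$ is additive in $s$. So it is $-s$ times the length $r$ part of
$\rho(L(B,\beta))$. By induction on $r$, the pair $\gamma(1)$ is balanced if and only
if $L(B,\beta)=0$, and then all $\gamma(s)$ are balanced. Either condition forces
$\beta\in\grt_1$, by \eqref{eq:h} or by Lemma \ref{lem:beta}. This proves the
bijection in (1).

For two solutions of $L=0$, the logarithm of the group commutator of $\gamma(s)$ and
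$\gamma'(s)$ is again a solution, by Theorem \ref{thm:group}. So is its coefficient of
$s^2$, which is their bracket. This proves (1).

By (P4), $\minus(\expari(sB))$ lies in $\GARI(\F)_{\as\ast\is}$, and its normalized
constant mould is polynomial in $s$ in each length. The coefficient of $s$ gives (2).

For (3), the equation $dA=\beta(t_{12},t_{23})$ holds in each length separately. So it
forces $\beta\in\grt_1$, by \eqref{eq:leading} and Lemma \ref{lem:beta}. The argument
above, with Proposition \ref{prop:add}(1), shows that it is equivalent to the flatness
of $(\expari(A),\exp^\circ(\beta))$. Now apply Proposition \ref{prop:add}(2).
\end{proof}

\begin{rem}
Every mould $A$ of pure length $1$ has $dA=0$. So for each even $A$ of length $1$, for
example $u^{2k}$ with $k\in\mathbb Z$, \'Ecalle's polar double shuffle solution
$\adari(\pal)A$ satisfies the linear pentagon equation with $\beta=0$, after applying
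$\minus$.
\end{rem}

\section{On the reverse inclusion}
In this section $\F=\F_\Lau$, except in \S\ref{subsec:counter}. In
\S\ref{subsec:cyclic} we express $dA$ through a function on cyclic words. We treat
lengths $\le6$ in \S\ref{subsec:six} and arbitrary lengths in \S\ref{subsec:all}. The
counterexample is in \S\ref{subsec:counter}.

\subsection{Cyclic words}\label{subsec:cyclic}
Let $A$ have pure length $r\ge2$. We call $A$ \emph{bialternal up to a constant} if $A$
and $\swap(A)+\kappa$ are alternal for some $\kappa\in\Q$. Put
$A\langle z_0,\dots,z_r\rangle=A(z_1-z_0,\dots,z_r-z_{r-1})$. Then
$A\langle z_0,\dots,z_r\rangle+\kappa$ is alternal in $z_1,\dots,z_r$. By Lemma
\ref{lem:dihedral} it is invariant under cyclic permutations, and $\kappa=0$ if $r$ is
even.

We shall often use the standard identity for an alternal $E$,
\begin{equation}\label{eq:KK}
E(U,z,W)=(-1)^{|W|}\sum_SE(S,z),
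\end{equation}
where $S$ runs over the shuffles of the word $U$ with the reverse of the word $W$.

Consider words in the letters $a[u]$ and $b[u]$, which we regard as having two
\emph{colours}. A \emph{block} of a word $w$ is a maximal string of letters of one
colour, read cyclically. For a block $\mathsf B$, let $w_{\mathsf B}^-$ be obtained by
deleting the first letter of $\mathsf B$ and adding its momentum to the preceding
letter. Let $w_{\mathsf B}^+$ be obtained by deleting the last letter and adding its
momentum to the following letter. For a cyclically invariant function $\Theta$ and a
word $w$ containing both colours, put
\[
(\partial\Theta)(w)=\sum_{\mathsf B}\bigl(\Theta(w_{\mathsf B}^-)-\Theta(w_{\mathsf B}^+)\bigr).
\]
Below, momenta are linearly independent apart from the stated relations. A function
is \emph{constant} if its value is rational and depends only on the colours.

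\begin{prop}\label{prop:Theta}
Let $A$ be bialternal up to a constant. Then $dA$ is a Lie series in the $a[u]$ and
$b[u]$, and contains no word in $b$ alone. There is a function $\Theta$ on the words of
length $r+1$ and total momentum $0$ containing both colours, such that:
\begin{enumerate}
\item[(a)] $\Theta(w\,b[u])$ is the coefficient of $w$ in $dA$;
\item[(b)] $\Theta$ is cyclically invariant, and is alternal in the other letters when
one letter is fixed;
\item[(c)] $\Theta$ is constant on words with two blocks, and zero there if $\kappa=0$;
\item[(d)] $(\partial\Theta)(w)=0$ if $w$ has length $r+2$, has at least two letters of
each colour, and the momenta of each colour sum to $0$.
\end{enumerate}
\end{prop}

\begin{proof}
We work in $\widetilde\U_V$ and write $t,a,b$ for $t_{12},t_{13},t_{23}$.

\step{1}
Let $\chi$ be a Lie series in the $t[v]$. Write its images under
$t[v]\mapsto t[v]+a[v]$ and $t[v]\mapsto t[v]+b[-v]$ as $\chi+F_\chi$ and
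$\chi+G_\chi$. Then $F_\chi$ and $G_\chi$ are Lie series in the $a[u]$ and $b[u]$. By
(U1),
\[
[\chi,b]=[b,F_\chi],\qquad[\chi,a]=[a,G_\chi].
\]
By \eqref{eq:R'}, $\chi$ commutes with $a[0]+b[0]$. So $[a,G_\chi]+[b,F_\chi]$ contains
no word of total momentum $0$. For such a word $w$, let $\Theta_\chi(w)$ be its
coefficient in $G_\chi a+F_\chi b$. We have just shown that $\Theta_\chi$ is cyclically
invariant.

\step{2}
We have
\[
F_{[t,\chi]}=[t+a,\chi+F_\chi]-[t,\chi]=[t,F_\chi]+a(F_\chi-G_\chi)+(G_\chi-F_\chi)a.
\]
Take the coefficient of a word $w$. By \eqref{eq:R'}, the first term gives the terms of
$(\partial\Theta_\chi)(w\,b[u])$ which come from changes of colour inside $w$. The
other two give those which come from changes of colour next to the last letter. Hence
$\Theta_{[t,\chi]}=\partial\Theta_\chi$ on words containing both colours.

\step{3}
Extend $A$ by zero to dependent arguments, and let
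$\chi=\sum A(v_1,\dots,v_r)\,t[v_1]\cdots t[v_r]$. This is a Lie series, and
$dA=F_\chi-A^{12,3}+A^{2,3}$. Define
\[
\Theta(w)=\Theta_\chi(w)-A(u_1,\dots,u_r),
\]
where $u_1,\dots,u_{r+1}$ are the momenta of $w$. The second term is cyclically
invariant and alternal, so (a) and (b) hold. It ignores the colours, so $\partial$
kills it.

If the momenta of each colour in $w$ sum to $0$, then $\Theta_{[t,\chi]}(w)$ depends
only on the part of $[t,\chi]$ of weight $0$. The coefficients of that part are
$A(v_1,\dots,v_r)-A(v_0,\dots,v_{r-1})$ with $v_0+\dots+v_r=0$. They vanish by cyclic
invariance. With Step 2 this proves (d).

\step{4}
Let $w$ consist of $q<r$ letters $b$ followed by $r-q$ letters $a$. Let
$0=z_0,z_1,\dots,z_r$ be the partial sums of its momenta, and mark $z_q$, where the
colour changes. We obtain $F_\chi$ by applying
$\sum A(v_1,\dots,v_r)\prod_i(t[v_i]+a[v_i])$ to $1$, with the $t[v]$ acting as
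derivations.

To find the coefficient of $w$, undo these operators one at a time. By \eqref{eq:R'},
each step deletes the marked partial sum. It moves the mark to the right neighbour with
sign $+$, or to the left neighbour with sign $-$. The value of $v_i$ is the new marked
partial sum minus the old one. A nonempty word in $b$ alone has coefficient $0$, so the
mark reaches $z_r$ last. The coefficient of $w$ in $F_\chi$ is therefore
\[
(-1)^q\sum_SA\langle z_q,S,z_r\rangle,
\]
where $S$ runs over the shuffles of $(z_{q+1},\dots,z_{r-1})$ and
$(z_{q-1},\dots,z_0)$. By \eqref{eq:KK} and cyclic invariance, this equals
$A\langle z_0,\dots,z_r\rangle+\kappa-(-1)^q\binom{r-1}q\kappa$. This proves (c).
\end{proof}

We record three consequences.
\begin{itemize}
\item By (b) and \eqref{eq:KK}, each value of $\Theta$ is a signed sum of values on
words in which two chosen letters are adjacent. Reversing a word multiplies $\Theta$ by
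$(-1)^{r+1}$.
\item Hence $\Theta$ is constant on words in which some colour occurs at most twice,
and zero there if $\kappa=0$.
\item The words $w_{\mathsf B}^\pm$ have the same cyclic pattern of colours. So
$\mathsf B$ contributes nothing to (d) if $\Theta$ is constant on that pattern.
\end{itemize}

We also need a remark on $\F_\Lau$. Let $E=P/Q$ be invariant under
$U:z\mapsto z+\ell(z)\xi$, where $\ell\neq0$ is a linear form with $\ell(\xi)=0$. Each
coefficient of $P(U^nz)Q(z)-P(z)Q(U^nz)$ is a polynomial in $n$ which vanishes on
$\mathbb Z$. Differentiating at $n=0$ gives
\begin{equation}\label{eq:transv}
\partial_\xi E=0.
\end{equation}

\subsection{Lengths at most six}\label{subsec:six}

\begin{prop}\label{prop:six}
If $2\le r\le6$ and $A$ is bialternal up to a constant, then $dA$ is constant.
\end{prop}

\begin{proof}
It suffices to show that $\Theta$ is constant. Then $dA$ is a Lie polynomial of degree
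$r$ in $t_{13}$ and $t_{23}$, and we may replace $t_{13}$ by $-t_{12}-t_{23}$. For
$r\le4$ some colour occurs at most twice, so there is nothing to prove.

\step{1}
Let $r=5$. Only words with three letters of each colour remain. We may assume that two
letters $a$ are adjacent. Up to reversal, it is then enough to consider
\[
E(z_1,\dots,z_6)=\Theta(a[z_1]\,b[z_2]\,b[z_3]\,a[z_4]\,b[z_5]\,a[z_6]),
\qquad\textstyle\sum z_i=0.
\]
Apply (d) to the patterns $abbbaba$ and $baaabba$. Only the block of length $3$
contributes. So $E$ is invariant under
\begin{align*}
T(z)&=(z_1-y,\ y,\ z_2,\ z_3+z_4,\ z_5,\ z_6),& y&=-z_2-z_3-z_5,\\
T'(z)&=(z_6,\ z_1+z_2,\ z_3,\ z_4,\ z_5-x,\ x),& x&=-z_1-z_4-z_6.
\end{align*}
We have $T^3z=z+z_5(e_1-e_4)$ and $T'^3z=z+z_4(e_5-e_2)$. By \eqref{eq:transv}, the
space of $\xi$ with $\partial_\xi E=0$ contains $e_1-e_4$ and $e_2-e_5$. This space is
stable under $T$ and $T'$. So it also contains
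\[
T'(e_1-e_4)=e_2-e_4,\qquad T'(e_2-e_4)=e_2-e_4-e_5+e_6,\qquad T(e_2-e_5)=e_3-e_5.
\]
These five vectors span the hyperplane, so $E$ is constant.

\step{2}
Let $r=6$, so that $\kappa=0$. Consider words in the letters $a_i=a[x_i]$ and
$b_i=b[y_i]$ ($i=0,1,2$) and $b=b[v]$. For $\{i,j,k\}=\{0,1,2\}$ put
\[
\theta_{ij}=\Theta(a_i\,b_i\,b\,b_j\,a_j\,b_k\,a_k),\qquad
g(U|W)=\Theta(a_0\,U\,a_2\,W\,a_1).
\]
We have $g(U|W)=0$ if $U$ or $W$ is empty. Applying \eqref{eq:KK} to
$\Theta(a_0\,S\,a_1\,a_2)=0$ gives $\sum_{S=UW}g(U|W)=0$. So every value of $\Theta$ on
words with three letters $a$ is a combination of the $g(U|W)$ with $|U|=3$ or $|W|=3$.
Up to sign, these have the form $\theta_{ij}$.

Now expand $\theta_{01}$ by \eqref{eq:KK}, and use the last relation for
$S=b_0\,b\,b_1b_2$ and $S=b_0\,b\,b_2b_1$. We get
\[
\theta_{01}=g(b_0|b_2\,b\,b_1)-g(b_0\,b\,b_2|b_1)=-\theta_{12}-\theta_{02}.
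\]
Exchanging the labels $1$ and $2$ gives $\theta_{12}=\theta_{21}$. So
$\theta_{ij}=\theta_{ji}$ in general.

\step{3}
Put $c=x_0+x_1+x_2=-y_0-y_1-y_2-v$, and regard $\theta_{01}$ as a function of
$(x_0,x_2;y_0,v,y_1,c)$. Equation (d) for the pattern $abbbbaba$ reads
\[
\theta_{01}(x_0+s_1,x_2;s_2,s_3,s_4,s_1)=\theta_{01}(x_0,x_2;s_1,s_2,s_3,s_4).
\]
Iterate it four times and use \eqref{eq:transv}. We find that
$\theta_{01}=E(x_2;y_0,v,y_1,c)$ does not depend on $x_0$. With Step 2, $E$ has dihedral
symmetry in its last four arguments, and
\begin{equation}\label{eq:three}
E(x_2;y_0,v,y_1,c)+E(x_1;y_0,v,y_2,c)+E(x_0;y_1,v,y_2,c)=0.
\end{equation}
Differentiate \eqref{eq:three} along $\partial_{x_i}-\partial_{x_j}$. This shows that
$E=\lambda x+E_0$ with $\lambda$ and $E_0$ free of $x$, and that $\lambda$ takes the
same value in all three terms. So \eqref{eq:three} says that $-c\lambda$ is a sum of
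three values of $E_0$. That sum and $\lambda$ are symmetric in $v$ and $c$. Hence
$\lambda=0$, and we write $\theta_{01}=E(y_0,v,y_1,c)$.

Thus on words with three letters $a$, the function $\Theta$ depends only on the momenta
of the letters $b$. Properties (b), (c) and (d) are symmetric in the colours. So on
words with three letters $b$ it depends only on the momenta of the letters $a$.

\step{4}
Apply (d) to $a[x_1]a[x_2]a[x_3]\,b[y_1]b[y_2]b[y_3]\,a[x_4]\,b[y_4]$, with
$x_1,x_2,x_3,y_1,y_2,y_3$ as free variables. The blocks of length $1$ contribute
nothing. By Step 3, the contribution of the block $bbb$ does not involve $y_2$. So
differentiation in $y_2$ gives
\[
(\partial_2E)(y_1,y_2,y_3,-x_1)=(\partial_2E)(x_3+y_1,y_2,y_3,-x_3).
\]
Differentiating in $x_1$ and then in $x_3$, we get
$\partial_4\partial_2E=\partial_1\partial_2E=0$. By dihedral symmetry,
$(\partial_iE)(z_1,\dots,z_4)=e(z_i)$ for one function $e$. Differentiating
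\eqref{eq:three} along $\partial_v-\partial_{y_0}$ gives $3e(v)=2e(y_0)$. So $e=0$ and
$E$ is constant. The same holds with the colours exchanged.
\end{proof}

\begin{thm}\label{thm:converse}
Let $\minus(M)\in\GARI(\F_\Lau)_{\as\ast\is}$. Then $M$ agrees in lengths $\le6$ with an
element of $\GARI(\F_\Lau)_{\as+\bal}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:dsFay} and Corollary \ref{cor:orbits}, there is a balanced $M'$ such
that $M_1-M'_1$ is even. Suppose that a balanced $M'$ agrees with $M$ in lengths $<r$,
where $1\le r\le6$. Put $A=M_r-M'_r$.

If $r=1$, then $A$ is even and $dA=0$. Let $r\ge2$. By (P4), both $\minus(M)$ and
$\minus(M')$ lie in $\GARI(\F_\Lau)_{\as\ast\is}$, and their normalized constant moulds
agree in lengths $<r$. Subtracting their equations in length $r$ shows that $A$ is
bialternal up to a constant. So $dA$ is constant by Proposition \ref{prop:six}.

In both cases $M'\circ\expari(\adari(\Pi)A)$ is balanced, by Theorems \ref{thm:group}
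and \ref{thm:Lie}. It agrees with $M$ in lengths $\le r$.
\end{proof}

\begin{cor}
Let $I\subset\widehat{U\mathfrak t_4}$ be the closed ideal generated by
$t_{12},t_{13},t_{23}$. If $\varphi(-f_0,f_1)\in\DMR$, then $\varphi$ satisfies the
pentagon equation modulo $I^7$.
\end{cor}

\begin{proof}
By \cite[Appendix C]{FHK}, Theorem \ref{thm:converse} applies to $M=\ma(\varphi)$. So
$D(M,\phi)=1$ in lengths $\le6$ for some $\phi$. Setting $t_{0i}=0$ shows that $\phi$
and $\varphi$ agree in degrees $\le6$.
\end{proof}

\subsection{Arbitrary lengths}\label{subsec:all}
Let $\mathfrak d_w$ be the part of $\minus(\ARI(\F_\ser)_{\underline{\al\ast\il}})$ of
weight $w$, where the weight is the length plus the degree. For $w\ge3$ it is the weight
$w$ part of Racinet's double shuffle Lie algebra \cite{S15}. For comparison, the
polynomial moulds of weight $w$ and length $\le r$ form a space whose dimension has
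order $w^{r-1}$.

\begin{thm}\label{thm:asymptotic}
Fix $r\ge7$. As $w\to\infty$, the $B\in\mathfrak d_w$ with $L(B,0)=0$ in lengths $\le r$
form a subspace of codimension $O(w^{r-3})$.
\end{thm}

\begin{proof}
Let $2\le s\le r<w$, and suppose that $L(B,0)=0$ in lengths $<s$. By \eqref{eq:leading}
and Theorem \ref{thm:Lie}(3), we can construct, length by length, a $B'$ with
$L(B',0)=0$ which agrees with $B$ in lengths $<s$. By Theorem \ref{thm:Lie}(2),
$A=B_s-B'_s$ is bialternal up to a constant. The length $s$ part of $\rho(L(B,0))$ is
$dA$. So $\Theta$ is a homogeneous polynomial of degree $w-s>0$, and it vanishes on
words with two blocks. It suffices to show that such functions $\Theta$ satisfying (b)
and (d) form a space of dimension $O(w^{s-3})$.

Filter this space by the least number $p$ of letters $a$ in a word on which $\Theta$ is
nonzero. We have $p\ge3$. For $\mathbf n=(n_1,\dots,n_p)$, let $\theta_{\mathbf n}$ be
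the value of $\Theta$ on $a[x_1]S_1\cdots a[x_p]S_p$, where $S_i$ is a string of $n_i$
letters $b$. On words with $p$ letters $a$, only the blocks $S_i$ contribute to (d).
This gives a linear system for the $\theta_{\mathbf n}$. We add to it the conditions
that $\theta_{\mathbf n}=0$ when only one $n_i$ is nonzero. The operators
$\nabla_i=\partial_{x_i}-\partial_{x_{i+1}}$ preserve the solutions of this system.

Fix $i$, and order the $\mathbf n$ lexicographically, starting with $n_i$. Given a
nonzero solution, take the largest $\mathbf n$ with $\theta_{\mathbf n}\ne0$. In the
equation for $\mathbf n+e_i$ only the block $S_i$ contributes. As in Step 3 above, it
says that $\theta_{\mathbf n}$ is invariant under a rotation of $n_i+1$ momenta,
combined with a shift of $(x_i,x_{i+1})$. The $(n_i+1)$-th power of this map translates
$(x_i,x_{i+1})$ by $\pm(\ell,-\ell)$, where $\ell$ is the total momentum of the other
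strings. Some other string is nonempty, so $\ell\ne0$. By \eqref{eq:transv},
$\nabla_i\theta_{\mathbf n}=0$.

Thus $\nabla_i$ lowers the largest index of a solution. Hence a power of $\nabla_i$,
depending only on $s$, kills all solutions. So the $\theta_{\mathbf n}$ have bounded
degree in the $p-1$ differences $x_i-x_{i+1}$. The other variables are the $s+1-p$
momenta of the letters $b$. This leaves a space of dimension $O(w^{s-p})$, and
$p\ge3$.
\end{proof}

\subsection{A counterexample in length eight}\label{subsec:counter}
Brown \cite{B} asked whether a linearized form of the associator relations is equivalent
to the linearized double shuffle relations. Proposition \ref{prop:six} gives an
implication of this kind in lengths $\le6$. The next result shows that with poles the
constant term cannot be dropped.

\begin{thm}\label{thm:counter}
{\rm(1)} There is a rational function $A$ of length $8$ such that $A$ and $\swap(A)$ are
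alternal and $dA\ne0$.

{\rm(2)} There is a divisible family $\F$ with $\F_0=\Q$ for which \eqref{eq:incl} is
not onto, even on the underlined subsets.
\end{thm}

\begin{proof}
(1) Take $\sigma\ne0$ of weight $8$ in $\grt_1$, namely the bracket of the generators of
weights $3$ and $5$. Then $L(\ma(\sigma),\sigma)=0$. Let $A$ be the length $8$ component
of $\adari(\Pi)^{-1}\ma(\sigma)$. By Theorem \ref{thm:Lie}(3),
$dA=\sigma(t_{12},t_{23})\ne0$. By the same theorem, $\adari(\Pi)A$ lies in
$\ARI(\F_\rat)_{\underline{\al+\bal}}$. It begins with $A$, so $A$ is bialternal up to a
constant by Theorem \ref{thm:Lie}(2). The constant is zero by Lemma \ref{lem:dihedral}.

(2) Put $F_\F(V)=F_{\F_\rat}(V)[\omega]$ if $\dim V=8$, and $F_\F(V)=F_{\F_\rat}(V)$
otherwise. Let isomorphisms fix the indeterminate $\omega$, and let injections into
larger spaces send it to $0$. This is a polar family, so it is divisible.

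Let $M=1+\omega A$. The equations for $\minus(M)$ to be symmetral with symmetril swap
hold in length $8$ by (1). In every other length all their terms vanish. If $(M,\phi)$
were balanced, then \eqref{eq:leading} would give
$\omega\,\sigma(t_{12},t_{23})=(\phi-1)(t_{12},t_{23})$ in lengths $\le8$. This is
impossible, since $\phi$ has rational coefficients.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:converse} works in every length in which Proposition
\ref{prop:six} holds. So \eqref{eq:incl} is onto for $\F_\Lau$, and hence for $\F_\ser$,
if $dA$ is constant for every $A$ which is bialternal up to a constant. We do not know
whether this is true for $r\ge7$. By Theorem \ref{thm:counter}, no argument valid for
all divisible families can prove it.
\end{rem}

\appendix
\section{Two consequences of the double shuffle relations}
The first lemma is well known when $\kappa=0$ (see \cite{Ec,G,S15}). We prove both
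lemmas in the form used above.

\begin{lem}\label{lem:dihedral}
Let $A$ have pure length $r\ge2$, and let $A$ and $\swap(A)+\kappa$ be alternal. Then $A$
is even and $A\langle z_0,\dots,z_r\rangle$ is cyclically invariant. If $r$ is even, then
$\kappa=0$.
\end{lem}

\begin{proof}
Reversal multiplies an alternal function of $r$ arguments by $(-1)^{r-1}$. Applying this
to $A$ and then to $\swap(A)+\kappa$ gives
\[
A\langle z_0,\dots,z_r\rangle=A\langle-z_r,-z_0,\dots,-z_{r-1}\rangle+(1+(-1)^r)\kappa.
\]
The substitution has finite order, so the constant term vanishes. It remains to show
that the odd part $A^-$ of $A$ is zero.

The function $A^-\langle z_0,\dots,z_r\rangle$ is alternal in $z_1,\dots,z_r$, and it
changes sign under a cyclic shift. Let $S_i$ be its value on $(z_0,\dots,z_{r-1})$ with
$v$ inserted after $z_{i-1}$. Alternality with $z_0$ in front gives
$S_1+S_2+\dots+S_r=0$. With $z_1$ in front it gives $S_1-S_2-\dots-S_r=0$. So $S_1=0$.
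\end{proof}

\begin{lem}\label{lem:dsFay}
If $\minus(M)\in\GARI(\F_\Lau)_{\as\ast\is}$ and $h$ is as in \eqref{eq:h}, then
$\mathcal E(h)\in\Q$.
\end{lem}

\begin{proof}
Let $g$ and $m$ be the components of $\minus(M)$ of lengths $1$ and $2$. For
$p_1+p_2+p_3=0$ and $\{i,j,k\}=\{1,2,3\}$, the equations in length $2$ are
\begin{align*}
m(p_i,p_j)+m(p_j,p_i)&=g(p_i)g(p_j),\\
m(p_i,p_j)+m(-p_k,-p_j)&=g(p_i)g(-p_k)+\frac{g(p_i)-g(-p_k)}{p_j}-2C_2.
\end{align*}
Sum the second equation over the six orderings and over both signs of $(p_1,p_2,p_3)$,
and eliminate $m$ by the first. The even part of $g$ cancels. For its odd part $o$ we get
\[
8\,\mathcal E(o)-4\sum_{i\ne j}\frac{o(p_i)}{p_j}=-24C_2.
\]
Since $h=1/(2u)-o$, this says that $\mathcal E(h)=-3C_2$.
\end{proof}

\end{document}
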